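\documentclass[preprint,nofootinbib,aps,amsmath,amssymb,tightenlines]{revtex4}

\def\H{{\cal H}}
\def\A{{\cal A}}
\def\L{{\cal L}}
\def\Sp{{\mathbb S}^2}
\def\lp{\ell_{\rm Pl}}
\def\lap{\triangle}
\def\dv{{\rm div}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\nt}[1]{\mathring{#1}}

\begin{document}

\title{Quantum horizons without symmetry:\\
Equal-area multipoles and black hole entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum geometry of an axi-symmetric (type II) isolated horizon rests on a canonical round metric with the physical area element, and on the multipoles this metric defines. We construct such a metric for \emph{every} horizon, with no symmetry or smallness assumption. The resulting multipoles determine the horizon geometry up to diffeomorphisms, have no mass dipole, and are exactly the standard ones in the type II case. The shape multipoles fill an open, star-shaped set which includes all data of non-negative curvature. Curvature and multipole operators then extend to horizons of arbitrary shape. The entropy at fixed area and multipoles equals that of a spherical horizon, for the same value of the Barbero-Immirzi parameter.
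\end{abstract}

\maketitle

\emph{Basic ideas}: In loop quantum gravity, black hole entropy was first computed for isolated horizons with a spherical (type I) geometry \cite{abk,dl,km}. Ashtekar, Engle and Van Den Broeck \cite{aev} extended the calculation to axi-symmetric (type II) horizons with prescribed multipoles. They used two classical facts \cite{aepv}. First, a type II metric $q$ singles out a round metric $\nt q$ \emph{with the same area element}. Second, the multipoles defined by the harmonics of $\nt q$ are \emph{complete}: together with the area, they determine the horizon geometry. The first fact matters because the horizon boundary condition ties the curvature of the Chern-Simons connection to the physical area element. The second ensures that fixing the multipoles fixes the shape. Both were derived from the axial Killing field, and an extension to horizons without symmetry (type III) was left open in \cite{aepv}.

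Parts of this problem have since been solved. Beetle and Engle \cite{be} obtained the symplectic structure and the state count without symmetry, but they fix only the area and do not construct shape operators. Non-rotating distorted horizons have been treated with other boundary theories \cite{pp,song}. On the classical side, multipoles have been defined using eigenfunctions of operators built from $q$ \cite{owen}, or by dragging harmonics back from an axi-symmetric final state \cite{acs}. The closest result is that of Ashtekar, Khera, Kolanowski and Lewandowski \cite{akkl} (see also \cite{korz}), who obtain complete multipoles for all horizons from a round metric \emph{conformal} to $q$. That metric does not have the physical area element, the mass dipole need not vanish, and the multipoles of \cite{aepv} are not recovered in axi-symmetry \cite{glc,bhk}. For a slowly rotating Kerr black hole the two quadrupoles already differ by a factor $3/2$ \cite{bhk}.

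We will show that both facts used in \cite{aev} hold for all horizons. Finding \emph{some} round metric with a given area element is easy \cite{moser}. The difficulty is completeness, since the metric must be recovered from the curvature, which no longer amounts to two integrations in one variable. The idea is to join $q$ to a round metric by a flow which keeps the area element fixed and rescales the deviation of the curvature from its mean \emph{at each point}. This flow is an ordinary differential equation in a Banach space, so it can also be run backwards, and doing so reconstructs the horizon.

After fixing notation we state the main theorem and prove it. We then turn to the Hamiltonian theory, the quantum geometry and the entropy. The symplectic structure of \cite{be}, the Hilbert space of \cite{abk} and the type I count \cite{dl,km} are taken from the literature. The theorem and the operators for type III horizons are new.\\

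\emph{Isolated horizons}: Only intrinsic data will be needed. An oriented cross-section $S$ of the horizon is a 2-sphere with a metric $q$, area form $\epsilon$, area $a=4\pi R^2$ and Gauss curvature $K$. It also carries a complex ${\rm U(1)}$ connection $V=(\vartheta+i\omega)/2$, where $\vartheta$ is the spin connection of $q$ and $\omega$ is the rotation 1-form. In vacuum,
\be \label{dv} dV=\Psi_2\,\epsilon\,,\qquad {\rm Re}\,\Psi_2=-K/2\,. \ee
Gauge transformations add an exact form to $V$. Since $S$ is simply connected, the horizon geometry $(q,V)$ is equivalent, up to gauge, to the pair $(q,{\rm Im}\,\Psi_2)$, where ${\rm Im}\,\Psi_2$ is any function with zero integral. All fields are smooth unless stated otherwise. Until we reach the Hamiltonian theory we rescale $q$ so that $R=1$. The unit sphere is denoted by $(\Sp,g)$ and its area form by $dA$.

An axi-symmetric metric has preferred coordinates in which \cite{aepv}
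\be \label{axi} q=f^{-1}d\zeta^2+f\,d\varphi^2,\qquad K=-f''/2,\qquad f(\pm1)=0,\quad f'(\pm1)=\mp2\,. \ee
Its canonical round metric is obtained on replacing $f$ by $\nt f=1-\zeta^2$. The metrics defined by $f_t=\nt f+t(f-\nt f)$ all have the same area form, and their curvatures are $1+t(K-1)$. It is this family that we will generalize.\footnote{The construction was suggested by the result of Fujiki and Donaldson \cite{fd} that the curvature is a moment map for area-preserving diffeomorphisms. The flow rescales this moment map. We will not use that result.}\\

\emph{Multipoles}: We identify vectors and 1-forms using $q$, and write $\nabla$ and $\lap$ for its connection and Laplacian. For a vector field $Y$ and a symmetric trace-free tensor $h$, set
\[ (\L Y)_{ab}=\nabla_aY_b+\nabla_bY_a-q_{ab}\nabla^cY_c\,,\qquad (\dv h)_b=\nabla^ah_{ab}\,. \]
Given a function $k$ with mean $\bar k$, define a symmetric trace-free tensor $H=H(q,k)$ by
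\be \label{H} \lap u=k-\bar k\,,\qquad \L\,(\dv H-2\,du)=0\,. \ee
We will see that $H$ exists and is unique. The flow is
\be \label{flow} \partial_t q_t=H(q_t,k)\,, \ee
where $k$ does \emph{not} depend on $t$. Because $H$ is trace-free, the area form is constant along the flow. Finally, the isoperimetric constant $c(q)$ is the infimum of $L^2/\min(A,4\pi-A)$ over simple closed curves, where $L$ is the length of the curve and $A$ the area on one side of it.

\medskip\noindent\textbf{Theorem.} \textit{Let $q$ be any metric of area $4\pi$ on $S$, and set $k=K-1$. The solution of (\ref{flow}) with $q_1=q$ exists for $0\le t\le1$ and has curvature $K_t=1+tk$. Thus $\nt q:=q_0$ is a round metric with the area form of $q$. Moreover:}

(i) \textit{The map $q\mapsto\nt q$ commutes with diffeomorphisms and is continuous in the $C^\infty$ topology. If $q$ is axi-symmetric, $\nt q$ is the round metric of \cite{aepv}.}

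(ii) \textit{The function $k$ is orthogonal to the $l=0$ and $l=1$ harmonics of $\nt q$.}

(iii) \textit{The pair $(\nt q,k)$ determines $q$ uniquely and continuously.}

(iv) \textit{Among functions on $\Sp$ with no $l=0,1$ part, let $\A$ be the set of those $k$ for which $(g,k)$ arises in this way from a metric. Then $\A$ is open and star-shaped about $0$. It contains $k$ if $1+k\ge0$ everywhere, and also if $1+k<2$ everywhere. Neither of the constants $0$ and $2$ can be improved. If a ray $tk$ leaves $\A$ at $t=T$, the isoperimetric constants of the corresponding metrics tend to zero as $t\to T$.}
\medskip

The theorem yields multipoles at once. Choose an orientation-preserving isometry $X:(S,\nt q)\to(\Sp,g)$. It is unique up to a rotation, and $X^*dA=\epsilon$. With real orthonormal harmonics $Y_{lm}$, define
\be \label{multi} I_{lm}+iL_{lm}=-\oint_S\Psi_2\,(Y_{lm}\circ X)\,\epsilon\,. \ee
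Then $I_{00}=\sqrt\pi$ and $L_{00}=0$, and (ii) gives $I_{1m}=0$. On a type II horizon, (i) shows that in an adapted frame only the $m=0$ moments survive, and that they are the $I_l,L_l$ of \cite{aepv,aev}.

For the converse, the multipoles give $\Psi_2=\psi\circ X$ and $K-1=k\circ X$, where
\be \label{psi} \psi=-\sum_{l,m}(I_{lm}+iL_{lm})\,Y_{lm}\,,\qquad k=2\sum_{l\ge2,\,m}I_{lm}Y_{lm}\,. \ee
By (iii), $X_*q$ is determined by $k$. Therefore \emph{two horizon geometries are related by an orientation-preserving diffeomorphism and a gauge transformation if and only if they have the same area and, up to a rotation, the same multipoles.} The multipoles that occur are exactly the rapidly decreasing arrays with $I_{00}=\sqrt\pi$, $L_{00}=I_{1m}=0$ and $k\in\A$. The same argument identifies the orientation-preserving symmetries of the geometry with the rotations that fix its multipoles.

Every horizon also acquires a canonical ${\rm so(3)}$ algebra of vector fields, the Killing fields $\phi_i$ of $\nt q$. By (i) it contains all Killing fields of $q$. Since the $\phi_i$ preserve the physical area form, the angular momenta $-(8\pi G)^{-1}\oint\phi_i^a\omega_a\,\epsilon$ are unchanged when a gradient is added to $\omega$. An integration by parts shows that they are proportional to the $L_{1m}$.\\

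\emph{The flow}: We begin the proof with the local theory. For trace-free $h$,
\be \label{adj} \oint\langle\L Y,h\rangle\,\epsilon=-2\oint\langle Y,\dv h\rangle\,\epsilon\,. \ee
On trace-free tensors, $\L\,\dv$ has the principal symbol of the Laplacian. By (\ref{adj}), an element of its kernel is divergence-free. It is then the real part of a holomorphic quadratic differential, and on a sphere it must vanish. So $\L\,\dv$ is invertible, and (\ref{H}) has a unique solution $H$, linear in $k$ and covariant under diffeomorphisms. Let $\Pi$ be the $L^2(q)$-orthogonal projection onto the conformal Killing fields, i.e., onto the kernel of $\L$. By (\ref{adj}), $\Pi\,\dv H=0$, whence
\be \label{divH} \dv H=2\,(du-\Pi\,du)\,. \ee

Fix $0<\alpha<1$. We claim that $(q,k)\mapsto H$ is a smooth map from $C^{2,\alpha}$ metrics and $C^\alpha$ functions to $C^{2,\alpha}$ tensors. Consider the following operators on functions and on arbitrary symmetric tensors, where $h^{\rm TF}$ is the trace-free part:
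\[ Q_qu=\lap u-\oint u\,\epsilon\,,\qquad P_qh=\L\,\dv h^{\rm TF}+\tfrac12\,q\,(\lap-1)\,{\rm tr}\,h\,. \]
Both map $C^{2,\alpha}$ to $C^\alpha$ and depend smoothly on $q\in C^{2,\alpha}$. Their principal parts are Laplacians, so by Schauder theory they are Fredholm of index zero. They are injective: this is clear for $Q_q$ and for the trace part of $P_q$, and the argument above applies to the trace-free part because $C^{2,\alpha}$ metrics admit isothermal coordinates. Inversion of operators is smooth, and $H=2P_q^{-1}\L\,dQ_q^{-1}k$. This proves the claim.

Picard's theorem now gives unique maximal solutions of (\ref{flow}), forward and backward in $t$, which depend smoothly on the initial metric $q_{t_0}$ and on $k$. If these data are $C^\infty$, so is the solution on its whole interval of existence. To see this we use a device of Ebin and Marsden \cite{em}. Identify $S$ with $\Sp$ in any way and let $O$ be a rotation. The data $(O^*q_{t_0},O^*k)$ depend smoothly on $O$, and the solution they determine is $O^*q_t$. Hence $(t,O)\mapsto O^*q_t$ is a smooth map into $C^{2,\alpha}$. Evaluate it at a fixed point, on fixed vectors. Since rotations act transitively, $q_t(x)$ is smooth in $(t,x)$. By the chain rule, all its derivatives depend continuously on the data in the $C^\infty$ topology.

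Next we need the Kazdan-Warner identity \cite{kw} in Futaki's form \cite{futaki}: for any metric of area $4\pi$,
\be \label{kw} \lap v=K-1\quad\Longrightarrow\quad\Pi\,dv=0\,. \ee
We include the short proof. Uniformize, so that $q=\rho g$ with $\rho=e^{2\sigma}$ and
\be \label{liou} \lap_g\sigma=1-K\rho\,. \ee
Then $w=v+\sigma$ satisfies $\lap_gw=1-\rho$. For a conformal Killing field $Z$, integration by parts gives $\int Z(w)\lap_gw\,dA=0$, and ${\rm div}_gZ$ is an $l=1$ harmonic. Therefore
\[ \int Z(w)\,\rho\,dA=-\int w\,{\rm div}_gZ\,dA\,,\qquad
\int Z(\sigma)\,\rho\,dA=-\tfrac12\int(1-\lap_gw)\,{\rm div}_gZ\,dA=-\int w\,{\rm div}_gZ\,dA\,. \]
Subtracting gives (\ref{kw}).

\medskip\noindent\textbf{Lemma 1.} \textit{Let $q_t$ solve (\ref{flow}) on an interval in $[0,\infty)$, with area $4\pi$ and $\bar k=0$. Suppose either (a) that $K_{t_0}=1+t_0k$ at some $t_0>0$, or (b) that $q_0$ is round and $k$ has no $l=1$ part with respect to it. Then, on the whole interval,}
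\be \label{key} K_t=1+tk\,,\qquad \dv H=2\,du\,. \ee

\noindent Proof. A trace-free variation $H$ changes the curvature by $\frac12\dv\dv H$. So by (\ref{divH}), the defect $E=K_t-1-tk$ obeys $\partial_tE=-\dv\Pi\,du$. Solve $\lap e=E$. Applying (\ref{kw}) to $v=e+tu$ gives $\Pi\,de=-t\,\Pi\,du$, and hence $t\,\partial_tE=\dv\Pi\,de$. For $N(t)=\oint|de|^2\epsilon$ and $t>0$ we find
\[ N'=-2\oint e\,\partial_tE\,\epsilon+\oint H^{ab}\nabla_ae\nabla_be\,\epsilon=\frac2t\oint|\Pi\,de|^2\epsilon+\oint H^{ab}\nabla_ae\nabla_be\,\epsilon\,. \]
On a compact subinterval, then, $-CN\le N'\le(2/t+C)N$. For $0<s<t$ this integrates to
\be \label{gron} e^{-C(t-s)}N(s)\le N(t)\le(t/s)^2\,e^{C(t-s)}N(s)\,. \ee
In case (a), $N(t_0)=0$, so $N$ vanishes at all positive times. In case (b), the conformal Killing fields of $q_0$ are spanned by $dY_{1m}$ and ${*}dY_{1m}$, and $du$ is orthogonal to both. Thus $E=\partial_tE=0$ at $t=0$, so that $N(s)=O(s^4)$. Letting $s\to0$ in (\ref{gron}) again gives $N=0$. In both cases $E=0$ and $\Pi\,du=0$ for $t>0$. This is (\ref{key}), which extends to $t=0$ by continuity. $\Box$\\

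\emph{Global estimates}: By (\ref{key}) the curvature stays bounded, but the sphere could still develop a long thin neck. We control this with the Mabuchi energy \cite{mabuchi}, which on the sphere is the logarithmic Hardy-Littlewood-Sobolev functional \cite{cl}. Write $q=\rho g$ as above, let $\mu=\rho\,dA/4\pi$, and set
\be \label{M} M(q)=\int\ln\rho\,d\mu+2\iint\ln|x-y|\,d\mu(x)\,d\mu(y)\,, \ee
where $|x-y|$ is the chordal distance. A M\"obius map $\tau$ with length scale factor $|\tau'|$ satisfies $|\tau x-\tau y|^2=|\tau'(x)||\tau'(y)||x-y|^2$. So under a change of uniformization the changes in the two terms cancel, and $M$ depends only on the isometry class of $q$. We will use the Green's function identity
\be \label{green} \lap_g\ln|x-y|=2\pi\delta_y-\tfrac12\,. \ee

\medskip\noindent\textbf{Lemma 2.} \textit{Along a solution of (\ref{flow}) satisfying (\ref{key}), $\;dM/dt=(t/8\pi)\oint|H|^2\epsilon$.}
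\medskip

\noindent Proof. Write $H=\L Y$ with $Y=\dv(\L\,\dv)^{-1}H$. After pulling back by the flow of $-Y$, which does not change $M$, the variation of the metric is the conformal one $-(\dv Y)\,q$. Thus $\delta\mu=-(\dv Y)\,\epsilon/4\pi$, and
\[ \frac{dM}{dt}=\int U\,\delta\mu\,,\qquad U(x)=\ln\rho(x)+4\int\ln|x-y|\,d\mu(y)\,. \]
By (\ref{liou}) and (\ref{green}), $\lap_gU=-2\rho(K_t-1)$. So $U=-2tu$ up to a constant. Using (\ref{key}) and (\ref{adj}),
\[ \frac{dM}{dt}=-\frac{t}{2\pi}\oint\langle du,Y\rangle\,\epsilon=-\frac{t}{4\pi}\oint\langle\dv H,Y\rangle\,\epsilon=\frac{t}{8\pi}\oint|H|^2\epsilon\,.\quad\Box \]

By Hersch's lemma \cite{hersch}, the uniformization can be chosen so that $\int x\,d\mu=0$ in $\mathbb R^3$. We make this choice from now on. The first half of the next lemma is a form of Aubin's improved inequality for such measures \cite{aubin}.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $q$ have area $4\pi$ and $|K|\le\Lambda$. If $M(q)\le M_0$, or if $c(q)\ge c_0>0$, then $\sup|\sigma|$ is bounded in terms of $\Lambda$ and $M_0$, or of $\Lambda$ and $c_0$, respectively.}
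\medskip

\noindent Proof. Let $B(y,\delta)=\{x:|x-y|<\delta\}$ and $G(x,y)=\max(0,-\ln|x-y|)$, and set $W=\sup_y\int G(x,y)\,d\mu(x)$. With $\bar\sigma$ the $g$-average of $\sigma$, (\ref{liou}) and (\ref{green}) give
\[ |\sigma(y)-\bar\sigma|=\frac1{2\pi}\Big|\int\ln|x-y|\,(1-K\rho)\,dA\Big|\le C+2\Lambda(W+\ln2)\,. \]
Since $\int\rho\,dA=4\pi$, $\sigma$ vanishes somewhere. So it suffices to bound $W$. On $B(y,1)$ we have $x\cdot y\ge1/2$, and elsewhere $x\cdot y\ge-1$. Hence $\int x\,d\mu=0$ implies
\be \label{cap} \mu(B(y,1))\le2/3\quad\hbox{for all }y\,. \ee

Suppose $M\le M_0$. Let ${\cal E}=\int\ln_+\!\rho\,d\mu$, where $\ln_+=\max(0,\ln)$. Young's inequality $\rho b\le\rho\ln_+\!\rho+e^b$, with $b=\frac32G$, gives
\be \label{young} \frac32\int G(x,y)\,d\mu(x)\le\int_{B(y,1)}\ln_+\!\rho\,d\mu+C\,, \ee
because $|x-y|^{-3/2}$ is integrable. Integrate over $y$ against $\mu$, exchange the integrals on the right, and use (\ref{cap}). The result is $\iint G\,d\mu\,d\mu\le\frac49{\cal E}+C$. Since $\rho\ln\rho\ge-1/e$, it follows that $M\ge\frac19{\cal E}-C$. Thus ${\cal E}$ is bounded, and (\ref{young}) bounds $W$.

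Suppose instead that $c(q)\ge c_0$. Use a stereographic coordinate $z$ centered at $y$. The disc $|z|<r$ is $B(y,\delta)$ with $\delta=2r/\sqrt{1+r^2}$, and $\delta=1$ corresponds to $r_0=1/\sqrt3$. Let $A(r)$ and $L(r)$ be its area and perimeter with respect to $q$. The Cauchy-Schwarz inequality gives $L^2\le2\pi rA'$. For $r\le r_0$, (\ref{cap}) gives $\min(A,4\pi-A)\ge A/2$, so $rA'\ge c_0A/4\pi$. Integrating, and using $r/r_0\le\delta$, we obtain $\mu(B(y,\delta))\le\delta^{c_0/4\pi}$ for $\delta\le1$. Hence
\[ \int G(x,y)\,d\mu(x)=\int_0^1\mu(B(y,\delta))\,\frac{d\delta}{\delta}\le\frac{4\pi}{c_0}\,.\quad\Box \]

\medskip\noindent\textbf{Lemma 4.} \textit{Let $q_t$ satisfy (\ref{flow}) and (\ref{key}) on a bounded interval on which $M(q_t)$ is bounded above. Then the solution extends past both ends of the interval.}
\medskip

\noindent Proof. All bounds below are uniform in $t$. The curvature $1+tk$ is bounded, so by Lemma 3, $\sigma$ is bounded. At each $t$, transport all fields to $\Sp$ by the uniformizing map. There they satisfy
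\be \label{sys} \lap_g\sigma=1-(1+tk)e^{2\sigma},\qquad\lap_gu=e^{2\sigma}k\,,\qquad{\rm div}_gH=2e^{2\sigma}du\,. \ee
The operators on the left do not depend on $t$, and ${\rm div}_g$ is elliptic and injective on trace-free tensors. The first two right sides are bounded. So $L^p$ estimates and Sobolev embedding bound $\sigma$ in $C^{1,\alpha}$ and $du$ in $C^\alpha$. The Schauder estimate then bounds $H$ in $C^{1,\alpha}$. Consequently $|H|$ and $|\nabla H|$, measured with $q_t$, are bounded.

Return to $S$ and integrate in $t$, as one does for the Ricci flow \cite{hamilton}. Fix a time $t_0$, let $D$ be the connection of $q_{t_0}$, and let $\Gamma=\nabla-D$. The bound on $H$ shows that the $q_t$ are uniformly equivalent to $q_{t_0}$. Since
\be \label{gamma} \partial_t\Gamma^c_{ab}=\tfrac12\,q^{cd}(\nabla_aH_{bd}+\nabla_bH_{ad}-\nabla_dH_{ab})\,, \ee
$\Gamma$ is bounded too. As $k$ is a fixed smooth function on $S$, $|\nabla k|$ and $|\nabla\nabla k|$ are bounded. Hence the transported $k$ is bounded in $C^2(\Sp)$.

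A second use of (\ref{sys}) now bounds $\sigma$ in $C^{3,\alpha}$, $du$ in $C^{2,\alpha}$ and $H$ in $C^{3,\alpha}$. So the first three $\nabla$-derivatives of $H$ are bounded. Applying $D=\nabla-\Gamma$ to (\ref{gamma}) once and integrating in $t$ bounds $D\Gamma$. Applying it twice then bounds $DD\Gamma$. Therefore $\partial_tq_t=H$ is bounded in $C^3(S)$ with respect to the fixed metric $q_{t_0}$. At each end of the interval, $q_t$ thus converges in $C^{2,\alpha}$ to a positive definite metric, from which (\ref{flow}) can be continued. $\Box$\\

\emph{Existence and reconstruction}: We can now prove the theorem. Given $q$, the function $k=K-1$ has zero mean by the Gauss-Bonnet theorem. Solve (\ref{flow}) backwards from $q_1=q$. By Lemma 1(a), (\ref{key}) holds as long as $t\ge0$, and by Lemma 2, $M(q_t)\le M(q)$ there. Lemma 4 shows that the solution reaches $t=0$ and continues past it. Since $K_0=1$, the metric $\nt q=q_0$ is round.

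Covariance and continuity in (i) follow from the local theory. At $t=0$, (\ref{key}) says that $\Pi\,du=0$. Since $dY_{1m}$ is a conformal Killing field, $\oint kY_{1m}\,\epsilon=-\oint\langle du,dY_{1m}\rangle\,\epsilon=0$, which proves (ii). The curve $q_t$ is also the unique solution of (\ref{flow}) with initial value $\nt q$ at $t=0$, which proves (iii).

Next, let $k$ be any function on $\Sp$ with no $l=0,1$ part. Let $[0,T)$ be the maximal forward interval of the solution with $q_0=g$. By Lemma 1(b), (\ref{key}) holds on it. If $T>1$, then $q_1$ has curvature $1+k$ and canonical round metric $g$. Conversely, if $k\in\A$, the solution exists on an open interval containing $[0,1]$. Thus
\be \label{T} k\in\A\quad\Longleftrightarrow\quad T>1\,. \ee
This condition is open by continuous dependence on $k$. Since $H$ is linear in $k$, the solution for $sk$ is $q_{st}$. So for $s\ge0$, $sk\in\A$ exactly when $s<T$, and the corresponding metric is $q_s$. In particular $\A$ is star-shaped.

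Suppose that $T<\infty$ and that $c(q_{t_n})\ge c_0>0$ along a sequence $t_n\to T$. By Lemma 3, $\sigma$ is bounded along this sequence, so by (\ref{M}), $M(q_{t_n})$ is bounded above. By Lemma 2, $M$ is then bounded above on $[0,T)$, and Lemma 4 contradicts the maximality of $T$. Hence $c(q_t)\to0$.

To obtain the two sufficient conditions in (iv), assume $T\le1$ and put $\Lambda=1+\max k$, so that $K_t\le\Lambda$. If $\Lambda<2$, we use Bol's inequality \cite{bol}, which states that a disc with $K\le\Lambda$ satisfies $L^2\ge A(4\pi-\Lambda A)$. Applied to the smaller side of a curve, it gives $c(q_t)\ge2\pi(2-\Lambda)$, a contradiction. If $1+k\ge0$, then $0<K_t\le\Lambda$ for $t<T$. By Klingenberg's theorem \cite{kling}, the injectivity radius is then at least $\pi/\sqrt\Lambda$. A curve with $L<\pi/\sqrt\Lambda$ lies in an embedded geodesic disc of radius $L/2$, and so does one of its two sides. Since $K_t>0$, this side has area at most $\pi L^2/4$. Any other curve has $L^2\ge\pi^2/\Lambda$. Hence $c(q_t)\ge\min(4/\pi,\pi/2\Lambda)$, again a contradiction.

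It remains to treat axi-symmetry. Let $k=k(\zeta)$, and solve $p''=-2k$ with $p(-1)=p'(-1)=0$. Since $k$ has no $l=0,1$ part, $p(1)=p'(1)=0$ as well. So $p=(1-\zeta^2)^2\,b(\zeta)$ with $b$ smooth. Let $q_t$ be the metric (\ref{axi}) with $f_t=\nt f+tp$. Then
\[ q_t-g=-\frac{tb}{1+t(1-\zeta^2)b}\,d\zeta^2+tb\,\big[(1-\zeta^2)\,d\varphi\big]^2, \]
which is smooth on $\Sp$ as long as $f_t>0$ on $(-1,1)$. The tensor $h=\partial_tq_t=p\,(d\varphi^2-f_t^{-2}d\zeta^2)$ is trace-free, and a direct calculation gives $\dv h=-(p'/f_t)\,d\zeta$. Thus $\dv h=2\,du$ with $u'=-p'/2f_t$, and $\lap u=(f_tu')'=k$. So $h=H(q_t,k)$, and this family is the solution of (\ref{flow}).

For a given axi-symmetric metric, $f_t=(1-t)\nt f+tf$ is positive on $(-1,1)$ for $0\le t\le1$. Hence $\nt q$ is the metric of \cite{aepv}, which completes (i). In general, the solution degenerates when $f_t$ first acquires an interior zero. So an axi-symmetric $k$ lies in $\A$ exactly when $f=f_1>0$ on $(-1,1)$, the condition found in \cite{aepv}. Now take a small $\eta>0$ and round off the corners of
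\[ f=\min\big(\eta\zeta^2,\,2-2|\zeta|\big)\qquad\hbox{and}\qquad f=(1-|\zeta|)\big((2+\eta)|\zeta|-\eta\big)\,. \]
The corners are concave in the first case and convex in the second. We therefore obtain smooth functions which obey the boundary conditions in (\ref{axi}), with $-f''/2\ge-\eta$ and $-f''/2\le2+\eta$ respectively. Both have $f(0)\le0$, so in neither case does $k=-f''/2-1$ lie in $\A$. This shows that the constants in (iv) are sharp, and completes the proof.\\

\emph{Hamiltonian framework}: We now restore the area radius. Beetle and Engle \cite{be} consider the phase space of vacuum space-times bounded by an isolated horizon of fixed area $a_o=4\pi R_o^2$ and arbitrary shape, with partial Cauchy surfaces ending on the preferred cuts of the horizon. They show that it carries the conserved symplectic structure
\be \label{sym} {\bf\Omega}(\delta_1,\delta_2)={\bf\Omega}_{\rm bulk}(\delta_1,\delta_2)+\frac1{2\pi}\,\frac{a_o}{4\pi\gamma G}\oint_S\delta_1\nt V\wedge\delta_2\nt V\,. \ee
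Here ${\bf\Omega}_{\rm bulk}$ is the usual term for real connection variables, $\gamma$ is the Barbero-Immirzi parameter, and $\nt V=\frac12(\vartheta+{*}dv)$ with $\lap v=K-4\pi/a_o$. This connection satisfies
\be \label{hbc} d\nt V=-\frac{2\pi}{a_o}\,\epsilon\,. \ee

Because $\nt q$ has area form $\epsilon$, its spin connection $\nt\vartheta/2$ satisfies (\ref{hbc}) as well. The difference between the two is closed, hence exact, and can be removed by rotating the dyad of $\nt q$. So on every horizon, $\nt V$ is the spin connection of the canonical round metric, as it is in the type II theory. The conformal round metric of \cite{akkl} has this property only when $q$ is itself round.

Fix any allowed set of multipoles $I^o_{lm},L^o_{lm}$. Let $\psi^o$ be the function (\ref{psi}) they define, and $q^o$ the metric on $\Sp$ reconstructed from them. Our phase space is the sector in which the multipoles take these values, up to a rotation. The restriction of (\ref{sym}) to it is still conserved. By the theorem, the horizon geometries in this sector are precisely
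\be \label{sector} q=R_o^2\,X^*q^o,\qquad\Psi_2=R_o^{-2}\,\psi^o\circ X\,,\qquad\epsilon=R_o^2\,X^*dA\,, \ee
where $X:S\to\Sp$ is an orientation-preserving diffeomorphism. For each of them $\nt q=R_o^2X^*g$. The map $X$ takes over the role of the coordinate $\zeta$ in \cite{aev}. The area form determines $X$ up to an area-preserving diffeomorphism of $S$, which changes (\ref{sector}) only by a diffeomorphism.\\

\emph{Quantum horizon geometry}: Equations (\ref{sym}) and (\ref{hbc}) have the same form as in the type I theory. As in \cite{aev,be}, we may therefore use the Hilbert space of \cite{abk}. The states obeying the operator version of (\ref{hbc}) span $\H_{\rm kin}=\oplus\,\H^{{\cal P},\vec j}$, where ${\cal P}=\{p_I\}$ is a finite set of punctures with spins $j_I$. On $\H^{{\cal P},\vec j}$ the area measure of $S$ is $\sum_Ia_I\delta_{p_I}$, with $a_I=8\pi\gamma\lp^2\sqrt{j_I(j_I+1)}$. The total area operator $\hat a_S$ has eigenvalue $a_S=\sum_Ia_I$.

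In \cite{aev}, $\zeta$ is expressed through the area measure with the help of a fiducial foliation. To do the same for $X$, we fix a fiducial identification of $S$ with $\Sp$ and use optimal transport. For a probability measure $\nu$ on $S$, consider the measures on $S\times\Sp$ with marginals $\nu$ and $dA/4\pi$, and minimize the mean squared spherical distance over them. We use three known facts.
\begin{itemize}
\item The minimizer $\pi_\nu$ is unique, and is concentrated on the graph of a map from $\Sp$ to $S$ \cite{mccann,villani}.
\item If $\nu$ has a smooth positive density, $\pi_\nu$ is concentrated on the graph of a diffeomorphism $X_\nu:S\to\Sp$, homotopic to the fiducial identification \cite{loeper}.
\item Weak limits of minimizers are minimizers (\cite{villani}, Theorem 5.20). By uniqueness and compactness, $\pi_\nu$ is therefore weakly continuous in $\nu$.
\end{itemize}

Classically we take $X=X_\nu$ with $\nu=\epsilon/a$. This extends the prescription of \cite{aev}. Indeed, the distance between two points is at least the difference of their latitudes, with equality along a meridian, and the monotone rearrangement is optimal in one dimension. So for an axi-symmetric $\epsilon$, $X_\nu$ preserves $\varphi$ and sets $\zeta=-1+2a(z)/a$, where $a(z)$ is the area below the latitude $z$.

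On $\H^{{\cal P},\vec j}$ we take $\nu=\sum_I(a_I/a_S)\delta_{p_I}$. The map from $\Sp$ to $S$ then divides the sphere into cells $C_I$ of area $4\pi a_I/a_S$, one for each puncture. For a continuous function $F$ on $S\times\Sp$, we quantize $\oint F(x,X(x))\,\epsilon$ as the operator $\hat O[F]$ which acts on $\H^{{\cal P},\vec j}$ as multiplication by
\be \label{O} a_S\int F\,d\pi_\nu=\frac{a_S}{4\pi}\sum_I\int_{C_I}F(p_I,y)\,dA(y)\,, \ee
and by zero if there are no punctures. These operators are diagonal, so they commute with each other and with $\hat a_S$, and are self-adjoint for real $F$.

Continuity of $\pi_\nu$ has two consequences. First, (\ref{O}) does not depend on a choice of regulator. Let $\epsilon_n$ be \emph{any} smooth area forms converging weakly to $\sum_Ia_I\delta_{p_I}$, with associated maps $X_n$. Through (\ref{sector}), with its own area radius, each $X_n$ defines a smooth horizon with exactly the prescribed multipoles, and $\oint F(x,X_n(x))\,\epsilon_n$ converges to (\ref{O}). Second, the classical limit is correct. If the normalized area measures of a sequence of states converge weakly to a smooth $\epsilon/a$, the eigenvalues (\ref{O}), divided by $a_S$, converge to $a^{-1}\oint F(x,X(x))\,\epsilon$.

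Following \cite{aev}, we keep the factor $R_o^{-2}$ in (\ref{sector}) as a number. The curvature $\Psi_2\,\epsilon$, smeared with a function $w$ on $S$, then becomes
\be \label{psihat} \hat\Psi_2[w]=\frac{\hat a_S}{a_o}\sum_Iw(p_I)\int_{C_I}\psi^o\,dA\,. \ee
By (\ref{dv}) and (\ref{hbc}), $d(V-\nt V)=(\Psi_2+2\pi/a_o)\,\epsilon$. So for a disc $\Sigma\subset S$ whose boundary avoids the punctures, the holonomy of $V$ is represented by
\be \label{hol} \hat h_V(\partial\Sigma)=\hat h_{\nt V}(\partial\Sigma)\,\exp\Big(i\,\frac{\hat a_S}{a_o}\sum_{p_I\in\Sigma}\int_{C_I}\big(\psi^o+\tfrac12\big)\,dA\Big)\,, \ee
where $\hat h_{\nt V}$ is the Chern-Simons holonomy of \cite{abk}. Since $\int(\psi^o+\frac12)\,dA=0$, the second factor equals $1$ when $\Sigma$ contains all the punctures. The quantum Gauss-Bonnet theorem of \cite{abk} is thus preserved.

Finally, the multipoles (\ref{multi}) correspond to $F(x,y)=-R_o^{-2}\psi^o(y)Y_{lm}(y)$. The cells tile the sphere, so (\ref{O}) gives
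\be \label{multihat} \hat I_{lm}+i\hat L_{lm}=\frac{\hat a_S}{a_o}\,\big(I^o_{lm}+iL^o_{lm}\big)\,. \ee
In the type II case these are the operators of \cite{aev}. Unlike (\ref{psihat}) and (\ref{hol}), they depend neither on the fiducial identification nor on the positions of the punctures. They therefore descend, with $\hat a_S$, to the physical Hilbert space.\\

\emph{Entropy}: The quantum constraints are imposed as in \cite{abk}. Consider the ensemble of physical states whose area lies within $\delta$ of $a_o$, and whose multipoles lie within a relative tolerance $\delta/a_o$ (or any larger one) of $I^o_{lm}+iL^o_{lm}$. By (\ref{multihat}), the condition on the area implies those on the multipoles. So, for every $a_o$ and $\delta$, this ensemble contains exactly as many surface states as the type I ensemble. With the value of $\gamma$ and the type I count \cite{dl,km} used in \cite{aev},
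\be \label{S} S_{\rm hor}=\frac{a_o}{4\lp^2}-\frac12\ln\frac{a_o}{\lp^2}+o\Big(\ln\frac{a_o}{\lp^2}\Big) \ee
for \emph{every} prescribed horizon geometry, uniformly in its multipoles. Since the equality of the two counts is exact, any refinement of the type I asymptotics carries over. Moreover, (\ref{multihat}) for a given $(l,m)$ involves only that multipole. The same entropy thus results if one fixes only a few low multipoles, as is natural for a macroscopic ensemble \cite{be}.

We end with the scope of these results. The theorem concerns only metrics on a 2-sphere. It applies unchanged in the presence of matter or a cosmological constant, with (\ref{dv}) read as the definition of $\Psi_2$, and to any spherical cross-section of a dynamical horizon. The set $\A$ is characterized exactly by (\ref{T}), but we have explicit criteria only in the cases given above. The quantum statements hold within the framework of \cite{abk,aev} and share its assumptions. In particular, the multipoles label a classical sector and fluctuate only through the area. Relating them to the transverse flux operators, in which Beetle and Engle \cite{be} locate the quantum shape, remains an open problem.

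\end{document}
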